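\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\GC}{\mathcal C_1}
\newcommand{\TC}{\mathcal C_1^{(2)}}
\newcommand{\con}{\leftrightarrow}
\newcommand{\ncon}{\nleftrightarrow}
\newcommand{\gh}{\mathfrak g}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Bin}{Bin}

\title{Asymptotics in percolation beyond expanders}
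\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krivelevich, Lubetzky and Sudakov (2020) found the asymptotic sizes of the giant component and its 2-core in supercritical bond percolation on high-girth $d$-regular expanders. We determine exactly how much isoperimetry their theorem requires. It holds at every $p>1/(d-1)$ as soon as every set of $k\leq n/2$ vertices has at least $\psi(k)$ boundary edges, where $\sum_j 1/\psi(2^j)<\infty$; for instance, $\psi(k)$ may be of order $\log^{1+\alpha}k$. The failure probability is exponentially small in $\psi(n)$. Conversely, if the series diverges, there are regular graphs with this profile (up to a constant) and girth tending to infinity that have no giant at any $p<1$. Finally, when $\psi(k)$ is at least of order $\log k\,(\log\log k)^4$, we remove the girth and regularity assumptions as well: a finite-size criterion forces almost all vertices of large clusters to join one component after sprinkling. This last result rests on a new three-point inequality for percolation on general graphs.
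\end{abstract}

\section{Introduction}
Call $\psi:[1,\infty)\to(0,\infty)$ a \emph{profile} if $\psi(x)$ is nondecreasing and $\psi(x)/x$ is nonincreasing. A graph $\cG=(V,E)$ on $n$ vertices is \emph{$\psi$-isoperimetric} if $|\partial S|\geq\psi(|S|)$ whenever $1\leq|S|\leq n/2$, where $\partial S$ is the set of edges leaving $S$. Expanders are the case $\psi(x)=bx$. We write $\cG_p$ for the random subgraph that keeps each edge independently with probability $p$, with different values of $p$ coupled monotonically. Its largest component is $\GC$, and the 2-core of that component is $\TC$.

Alon, Benjamini and Stacey~\cite{ABS04} showed that on $d$-regular expanders of large girth a giant component appears at $p=1/(d-1)$. Krivelevich, Lubetzky and Sudakov~\cite{KLS20} then found the asymptotic numbers of vertices and edges of $\GC$ and $\TC$. Other local geometries were treated by Benjamini, Nachmias and Peres~\cite{BNP11} for the threshold, by Alimohammadi, Borgs and Saberi~\cite{ABS23} for the size of the giant, and by Borgs and Zhao~\cite{BZ23} for the 2-core; the last two papers ask only that sets of linear size expand. Diskin and Krivelevich~\cite{DK24} replaced girth by sparsity of sets of polylogarithmic size, and noted that the expansion constant may then be an inverse power of $\log n$. In all of these results, every balanced cut has $n^{1-o(1)}$ edges.

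Much less is needed if one only asks for percolation at \emph{some} $p<1$. Benjamini and Schramm~\cite{BS96} asked whether $\psi(x)=bx^\alpha$ suffices on an infinite graph. After the partial results in~\cite{DGRSY20,EST24}, this was recently settled by an AI-generated proof, which is described and extended to weighted and finite graphs by Hartarsky, Severo and Teixeira~\cite{HST26}. It applies to every profile that is \emph{summable}, meaning that
\begin{equation}\label{eq:summable}
\sum_{j\geq0}\frac1{\psi(2^j)}<\infty\,.
\end{equation}
These results are perturbative, and identify neither the threshold nor the size of the giant. On transitive graphs the entire supercritical phase is accessible, through the locality theorem of Easo and Hutchcroft~\cite{EH23} and the sharpness theorem of Diskin, Easo, Radhakrishnan, Sudakov and Tassion~\cite{DERST26}.

Our first result is that~\eqref{eq:summable} can replace expansion in the main theorem of~\cite{KLS20}, at every supercritical $p$ and with no symmetry. For $\frac1{d-1}<p<1$, let $q\in[0,1)$ solve $q=(1-p+pq)^{d-1}$, and put
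\begin{align*}
\theta_1&=1-q(1-p)-pq^2\,,&\eta_1&=\tfrac12pd(1-q^2)\,,\\
\theta_2&=1-q-(d-1)pq(1-q)\,,&\eta_2&=\tfrac12pd(1-q)^2\,.
\end{align*}

\begin{maintheorem}[the giant]\label{thm:giant}
Fix $d\geq3$, $\frac1{d-1}<p<1$ and a summable profile $\psi$. For every $\epsilon>0$ there are $c,C,R>0$ such that the following holds. If $\cG$ is a $d$-regular $\psi$-isoperimetric graph on $n$ vertices with girth at least $R$, then with probability at least $1-Ce^{-c\psi(n)}$ the graph $\cG_p$ satisfies
\begin{align*}
\big|\tfrac1n|V(\GC)|-\theta_1\big|&<\epsilon\,,&\big|\tfrac1n|E(\GC)|-\eta_1\big|&<\epsilon\,,\\
\big|\tfrac1n|V(\TC)|-\theta_2\big|&<\epsilon\,,&\big|\tfrac1n|E(\TC)|-\eta_2\big|&<\epsilon\,.
\end{align*}
\end{maintheorem}

\begin{remark}[the error probability]
The case $\psi(x)=bx$ is~\cite[Theorem~1]{KLS20}, including its exponential error bound. The girth $R$ is still a constant, although $\cG$ may now have a bisection with only $\log^{1+\alpha}n$ edges. The order $\psi(n)$ of the exponent is best possible whenever $\cG$ has a bisection with $O(\psi(n))$ edges, since these are all closed with probability $e^{-O(\psi(n))}$.
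\end{remark}

Condition~\eqref{eq:summable} is also necessary, even for the existence of a giant.

\begin{maintheorem}[optimality]\label{thm:optimal}
Fix $d\geq3$ and a profile $\psi$ that is not summable. There exist $b>0$ and a sequence of $d$-regular $b\psi$-isoperimetric graphs, with girth tending to infinity, on which $|V(\GC)|/n\to0$ in probability for every fixed $p<1$.
\end{maintheorem}

Thus a profile of order $\log x\,(\log\log x)^{a}$ suffices if and only if $a>1$. At the price of a slightly larger power, we can drop girth and regularity altogether. Call a connected set of $r$ vertices an \emph{$r$-block}, and let $W_k(G)$ be the set of vertices whose component in $G$ has at least $k$ vertices.

\begin{maintheorem}[arbitrary local geometry]\label{thm:local}
Fix $d\geq3$, $b>0$ and $0<p<p'<1$. There is $\delta_0>0$ such that for every $r\geq1$ and $\epsilon>0$ there are $c,C,K>0$ with the following property. Let $\psi$ be a profile with
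\begin{equation}\label{eq:loglog}
\psi(x)\geq b\log x\,(\log\log x)^4\qquad(x\geq3)\,,
\end{equation}
and let $\cG$ be a $\psi$-isoperimetric graph on $n\geq r$ vertices with maximum degree at most $d$. Suppose that each $r$-block meets $W_K(\cG_p)$ with probability at least $1-\delta_0$. Then, with probability at least $1-Ce^{-c\psi(n)}$, a single component of $\cG_{p'}$ contains all but at most $\epsilon n$ vertices of $W_K(\cG_p)$.
\end{maintheorem}

The assumption on $r$-blocks involves only balls of bounded radius. In particular, as far as the size of the giant is concerned, the regular tree can be replaced by any transitive local model.

\begin{corollary}\label{cor:model}
Let $\mathbb G$ be an infinite connected transitive graph of degree $d\geq3$, with percolation probability $\theta_{\mathbb G}$, and let $p_c(\mathbb G)<p<1$. For all $b,\epsilon>0$ there are $c,C,R>0$ such that the following holds. If $\cG$ is $\psi$-isoperimetric with $\psi$ as in~\eqref{eq:loglog}, and each of its rooted balls of radius $R$ is isomorphic to that of $\mathbb G$, then $\big|\frac1n|V(\GC)|-\theta_{\mathbb G}(p)\big|<\epsilon$ with probability at least $1-Ce^{-c\psi(n)}$.
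\end{corollary}

By Theorem~\ref{thm:optimal}, condition~\eqref{eq:loglog} is optimal up to a factor $(\log\log x)^3$. We do not know whether Theorem~\ref{thm:local} holds for every summable profile.

\subsubsection*{Main techniques.}
The proofs in~\cite{ABS04,KLS20} follow Ajtai, Koml\'os and Szemer\'edi~\cite{AKS82}: one sprinkles, and takes a union bound over all bipartitions of the large clusters. There are exponentially many of these, which is hopeless against a cut of polylogarithmic size. We instead reduce Theorems~\ref{thm:giant} and~\ref{thm:local} to the statement that any two large blocks are likely to be connected (\S\ref{sec:merge}). The reduction uses the seeds, mid-balls and boundary sprinkling of~\cite{DERST26}, and keeps track of the number of explored pieces that have not yet merged.

At high girth we connect two blocks by two successive Peierls arguments (\S\ref{sec:girth}). The first shows that every relevant cut runs close to large clusters along a fixed proportion of its edges. The second shows that sprinkling crosses all such cuts. In both, cuts are counted by the variant of Karger's algorithm~\cite{Karger93} used in~\cite{HST26}.

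Without girth, the large deviation bound behind the first Peierls argument is not available. We prove instead that conditioning two sets to be disconnected cannot make a well-connected third set likely to be isolated from both (Lemma~\ref{lem:three}). A binary search then finds pivotal edges along \emph{every} path between the two sets. The resulting differential inequality is efficient enough to be iterated over all scales (\S\ref{sec:local}).

\section{Merging clusters}\label{sec:merge}

Throughout this section $\cG$ is $\psi$-isoperimetric, with maximum degree at most $d$ and $n\geq r$ vertices. We fix $0<\nu\leq p$ with $p+3\nu<1$, define $\gamma\in(0,1]$ by $1-\nu=(1-p)^\gamma$, and put $\sigma=1/50$. We write $A\con B$ if an open path, possibly of length zero, joins the sets $A$ and $B$.

\begin{definition}
The graph $\cG$ is \emph{$(r,\delta)$-connected at $p$} if $\P_p(S\ncon S')\leq\delta$ for all $r$-blocks $S,S'$.
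\end{definition}

The goal of the section is the following reduction.

\begin{proposition}\label{prop:reduction}
For every $0<\epsilon<1$ there is $\delta=\delta(p,\nu,\epsilon)>0$ such that, if $\cG$ is $(r,\delta)$-connected at $p$, then with probability at least $1-Ce^{-c\psi(n)}$ one component of $\cG_{p+3\nu}$ contains all but at most $\epsilon n$ vertices of $W_r(\cG_p)$. Here $c,C>0$ depend only on $d,p,\nu,\epsilon,r$.
\end{proposition}

The same method gives an estimate needed in \S\ref{sec:local}. Under $\P_{p,h}$ we add a \emph{ghost} vertex $\gh$, as in~\cite{AB87}, joined to every vertex of $V$ by an edge that is open with probability $1-e^{-h}$.

\begin{proposition}\label{prop:separation}
Let $A,B\subset V$ be nonempty and let $T=B\cup\{\gh\}$. If $\P_{p,h}(S\ncon T)\leq\sigma^{2/\gamma}$ for every $r$-block $S$, then for some $c=c(d,r,\nu)>0$,
\[\P_{p+2\nu,h}(A\ncon T)\leq\exp\big(-c\,\psi(\min\{|A|,|B|\})\big)\,.\]
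\end{proposition}

\subsection{The exploration}
Let $\omega\sim\cG_p$ and $\omega',\xi,\zeta\sim\cG_\nu$ be independent, and let $H$ be their union. We maintain an explored set $U$, partitioned into \emph{classes}, with two properties.
\begin{itemize}
\item Each class lies in one component of $H$, once the initial classes are contracted.
\item Nothing has been exposed about $\omega$ or $\omega'$ on edges with both ends outside $U$, nor about $\zeta$ on edges with at least one end outside $U$.
\end{itemize}
For $S\subset V$, let $Z(S)$ be the set of vertices reached from $S\setminus U$ by $\omega$-paths avoiding $U$. For $X\subset U$, put $g(S,X)=0$ if $S$ meets $X$. Otherwise let $g(S,X)=\E(1-\nu)^{e(Z(S),X)}$, the conditional probability that no edge of $\zeta$ joins $Z(S)$ to $X$; here $e(\cdot,\cdot)$ counts edges of $\cG$. This quantity can only decrease when $S$ grows. Moreover, for disjoint $X,Y\subset U$,
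\begin{equation}\label{eq:g}
g(S,X)\,g(S,Y)\leq g(S,X\cup Y)\qquad\mbox{and}\qquad g(S,U)\leq\P_p(S\ncon U)^\gamma\,,
\end{equation}
where $\P_p$ refers to a fresh percolation with $U$ fixed. The first bound is Harris's inequality. The second is Jensen's inequality, as $\P_p(S\ncon U)=\E(1-p)^{e(Z(S),U)}$ when $S\cap U=\emptyset$.

A vertex has \emph{type $X$} if it lies in some $r$-block $S$ with $g(S,X)\leq\sigma$. For an integer $1\leq m\leq n/2$, an \emph{$m$-splitting} is a partition $U=X\cup Y$ into two unions of classes such that at least $m$ vertices have type $X$ and at least $m$ have type $Y$. The layer $\xi$ is exposed only in the \emph{trials} described next.

\begin{claim}\label{clm:trial}
Let $\pi=\nu^{2r}$. There is $D=D(d,r)$ with the following property. Suppose that $g(S,U)\leq\sigma^2$ for every $r$-block $S$, that an $m$-splitting exists, and that fewer than $\psi(m)/D$ trials have been made. Then one can make another trial, which changes the number of classes by an amount $\Delta$ with $\E e^{\Delta}\leq e^{-\pi/2}$, conditionally on the past.
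\end{claim}
\begin{proof}
Let $V_X,V_Y$ be the sets of vertices of the two types. They cover $V$ by~\eqref{eq:g}, so there is a set $P$ with $V\setminus V_Y\subset P\subset V_X$ and $m\leq|P|\leq n-m$. Each of the at least $\psi(m)$ edges of $\partial P$ joins some $x\in V_X$ to some $y\in V_Y$.

Call an edge available if $\xi$ has not been exposed within distance $r$ of it. A trial will expose $\xi$ only within distance $r$ of one edge, so it makes at most $D(d,r)$ edges unavailable. Hence some $xy\in\partial P$ is available. Take $r$-blocks around $x$ and $y$ witnessing their types, and let $S$ be their union. Then $S$ is connected and $g(S,X),g(S,Y)\leq\sigma$.

Expose $\xi$ on a spanning tree of $S$. If the tree is not entirely open, the trial ends with $\Delta=0$. Otherwise, which has probability at least $\pi$, expose $Z(S)$ and expose $\zeta$ between $Z(S)$ and $U$. Add $Z(S)$ to $U$, and form one class from $Z(S)$ and all the classes that meet $S$ or are joined to $Z(S)$ in $\zeta$. The two properties of the exploration are preserved, and $\Delta\leq1$. With probability at least $1-2\sigma$ the new class contains a class from $X$ and a class from $Y$, and then $\Delta\leq-1$. Since $e^{-1}+2\sigma e<\frac12$, we get $\E e^\Delta\leq1-\pi/2$.
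\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:separation}]
Assume that $A\cap B=\emptyset$ and let $m=\min\{|A|,|B|\}$. Start with the two classes $A$ and $T$, and regard the ghost edges as part of $\zeta$. This inserts a factor $e^{-h|Z(S)|}$ in the expectation defining $g(S,X)$ when $\gh\in X$, and~\eqref{eq:g} remains true with $\P_{p,h}$. As long as $A$ and $T$ lie in different classes, the class of $A$ and the rest of $U$ form an $m$-splitting, and there are at least two classes. By Claim~\ref{clm:trial} and Markov's inequality, this persists through $M=\lceil\psi(m)/D\rceil$ trials with probability at most $e^{-\pi M/2}$. The layer $\omega'$ was not used.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:reduction}}
Put $\epsilon_1=\epsilon^2/4$, and choose $\delta$ so that $(\delta^\gamma/\sigma^2)^\gamma\leq\epsilon_1/4$. Let
\[m=\lceil\epsilon_1n/10\rceil\,,\qquad M=\lceil\psi(m)/D\rceil\,,\qquad t=\lfloor\pi M/8\rfloor\,.\]
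Since $\psi(m)\geq\epsilon_1\psi(n)/10$ and $\psi(n)\leq dn$, by taking $C$ large we may assume that $n\geq40/\epsilon_1$ and $t\geq r+2/\epsilon_1$. Write $W=W_r(\omega)$, and call $(u,v)\in V^2$ \emph{separated} if $u,v\in W$ lie in different components of $H$. We estimate the number of separated pairs by testing $t$ independent uniform pairs.

As initial classes take the $\omega$-clusters that meet one fixed $r$-block. From then on, $U$ is a union of $\omega$-clusters, each contained in one class, and $g(S,U)\leq\delta^\gamma\leq\sigma^2$ for every $r$-block $S$. Whenever an $m$-splitting exists we make a trial. Otherwise we test the next pair, as described below. We stop after $M$ trials or $t$ tests.

Suppose that there is no $m$-splitting. Order the classes, and let $X_i$ be the union of the first $i$. Take the least $i$ such that at least $m$ vertices have type $X_i$, and let $X$ be the $i$-th class. Call a vertex \emph{exceptional} if it has type $X_{i-1}$ or type $U\setminus X_i$. There are fewer than $2m$ such vertices. By~\eqref{eq:g}, every $r$-block $S$ containing a non-exceptional vertex satisfies
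\begin{equation}\label{eq:dominant}
g(S,X)\leq\delta^\gamma/\sigma^2\,.
\end{equation}
For $v\notin U$, let $Z_v$ consist of the $\omega$-cluster of $v$ and all $\omega$-clusters outside $U$ joined to it by an edge of $\omega'$. Call $v\in W$ \emph{lost} if either $v\in U\setminus X$, or $v\notin U$ and no edge of $\zeta$ joins $Z_v$ to $X$. A separated pair contains a lost vertex.

Let $v$ be non-exceptional. If $v\in U\cap W$, its class contains an $r$-block around $v$, so this class is $X$ and $v$ is not lost. If $v\notin U$, condition on its $\omega$-cluster being a given set $A$ with $|A|\geq r$. Let $N_1=e(A,X)$. Let $N_2$ count the edges from $A$ to those $\omega$-clusters outside $U\cup A$ that are joined to $X$ in $\zeta$. Then $v$ is lost with probability
\[\E(1-\nu)^{N_1+N_2}\leq\big(\E(1-p)^{N_1+N_2}\big)^\gamma\leq\big(\E(1-\nu)^{N_1}(1-p)^{N_2}\big)^\gamma=g(A,X)^\gamma\leq\epsilon_1/4\,.\]
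Here $g(A,X)$ is evaluated before the conditioning, and we applied~\eqref{eq:dominant} to an $r$-block with $v\in S\subset A$.

To test $(u,v)$, expose the sets $Z_u,Z_v$ (for those of $u,v$ outside $U$) and expose $\zeta$ between them and $U$. Then add them to $U$ as at most two new classes. The test \emph{fails} if $u$ or $v$ is lost. Given the past, this has probability at most $4m/n+\epsilon_1/2\leq\epsilon_1$. So the probability of at least $2\epsilon_1t$ failures is at most $e^{-2\epsilon_1^2t}$.

By Claim~\ref{clm:trial},
\[\exp\big(\#\mbox{classes}+\tfrac\pi2\,\#\mbox{trials}-2\,\#\mbox{tests}\big)\]
is a supermartingale. Hence we reach $M$ trials with probability at most $e^{r+2t-\pi M/2}\leq e^{-t}$.

The $t$ pairs are independent of the four layers. Given any configuration with at least $4\epsilon_1n^2$ separated pairs, at least $2\epsilon_1t$ of the $t$ pairs are separated with probability at least $\frac12$, by Chebyshev's inequality. Such configurations therefore have probability at most $2(e^{-t}+e^{-2\epsilon_1^2t})$. Finally, if every component of $H$ misses more than $\epsilon n$ vertices of $W$, then there are more than $\epsilon^2n^2=4\epsilon_1n^2$ separated pairs. \qed

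\section{Graphs of high girth}\label{sec:girth}

In this section $\psi$ is summable, and $\cG$ is $d$-regular and $\psi$-isoperimetric, with girth at least $R$. Theorem~\ref{thm:giant} will follow from Proposition~\ref{prop:reduction} and the next result.

\begin{proposition}\label{prop:girth}
For every $\frac1{d-1}<p<1$ and $\delta>0$ there are $r$ and $R_0$, depending only on $d,p,\psi,\delta$, such that $\cG$ is $(r,\delta)$-connected at $p$ whenever $R\geq R_0$.
\end{proposition}

\subsection{Counting cuts}
An \emph{$xy$-bond} is a set $S$ with $x\in S$ and $y\notin S$ such that $S$ and $V\setminus S$ are both connected. Given edge weights $w$, its weight is $w(\partial S)$. The algorithm and the type of estimate in the next proof come from the solution of the Benjamini--Schramm problem; see~\cite[\S1.3 and \S2]{HST26}. We give the details because we need the growth rate to be small.

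\begin{lemma}\label{lem:count}
There is an absolute constant $C_0$ such that the following holds for every integer $K\geq4$, once $R$ is large in terms of $K$ and $\psi$. Partition $V$ into connected parts with at least $K$ vertices each. Give weight $K$ to the edges inside parts and weight $1$ to all other edges. Then every bond has weight at least $K$, and for all $x\neq y$ and $m\geq1$ there are at most $\exp(C_0m(\log K)/K)$ $xy$-bonds of weight at most $m$.
\end{lemma}
\begin{proof}
A set $S$ of fewer than $R$ vertices spans a forest, so $|\partial S|\geq|S|$. Hence a cut with at least $s$ vertices on each side has at least $\phi(s)=\max\{\psi(s),\min\{s,\psi(R)\}\}$ edges. Assume $\psi(R)\geq K$. Then every cut has weight at least $K$, whether or not it splits a part.

Let $a_k$ be the largest power of two not exceeding $\max\{K,\phi(2^k)\}$. By~\eqref{eq:summable} and dominated convergence, for large $R$,
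\[\varrho:=\sum_{k\geq0}\frac1{a_k}\leq3\sum_{k\geq0}\frac1{\max\{K,2^k\}}=O\Big(\frac{\log K}K\Big)\,.\]

Start from the partition of $V$ into singleton classes. While there is more than one class, \emph{select} a smallest class $Z$, breaking ties by a fixed rule. Pick an edge of $\partial Z$ with probability proportional to its weight, and merge the two classes that it joins. Say that $Z$ has scale $k$ if $2^k\leq|Z|<2^{k+1}$; then $w(\partial Z)\geq a_k$. A selected class at least doubles, so the selected classes of any one scale are disjoint. In particular, in any run, at most $2\#\{k:a_k\leq m\}\leq2m\varrho$ selected classes contain $x$ or $y$ and have boundary weight at most $m$. It therefore suffices to prove that, for each $xy$-bond $S$ of weight at most $m$,
\begin{equation}\label{eq:select}
\P(S\mbox{ or }V\setminus S\mbox{ is selected})\geq\exp\big(-O(m(\log K)/K)\big)\,.
\end{equation}

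Write $t(Z)=w(\partial Z\cap\partial S)$ and $i(Z)=w(\partial Z\setminus\partial S)$. Consider the modified process that picks only edges outside $\partial S$, and stops when $S$ or $V\setminus S$ is selected. Since both sides are connected, every class selected before that time has $i(Z)\geq1$. The probability of a trajectory under the original process is its probability under the modified one times $\prod_Z(1+t(Z)/i(Z))^{-1}$. We bound this product for every trajectory.

Call a selected class of scale $k$ \emph{thin} if $i(Z)<a_k/8$. If $Z$ is not thin, then $\log(1+t/i)\leq8t/a_k$. If it is thin, then $\log(1+t/i)\leq\log(i+t)\leq\log a_k+t/a_k$. At each scale the values $t(Z)$ sum to at most $2m$, so
\begin{equation}\label{eq:cost}
\sum_Z\log\big(1+t(Z)/i(Z)\big)\leq16m\varrho+\sum_a n_a\log a\,,
\end{equation}
where $a$ runs over powers of two, and $n_a$ counts the thin classes whose scale has $a_k=a$.

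These $n_a$ classes form a forest under inclusion. A leaf has $t(Z)\geq7a/8$. Suppose that $Z'$ has exactly one child $Z$, and put $Y=Z'\setminus Z$. Both $Y$ and its complement have at least $|Z|$ vertices, so $w(\partial Y)\geq a$ and
\[t(Y)\geq a-i(Z)-i(Z')\geq3a/4\,.\]
The leaves and the sets $Y$ are pairwise disjoint, so there are at most $8m/(3a)$ of them. The nodes with two or more children are no more numerous than the leaves. Hence $n_a\leq6m/a$. Summing over $a\geq K/2$ in~\eqref{eq:cost} gives~\eqref{eq:select}.
\end{proof}

\subsection{Connecting two blocks}
Fix $p_1\in(\frac1{d-1},p)$, and put $\lambda=(d-1)p_1>1$ and $\nu=p-p_1$. Let $\omega\sim\cG_{p_1}$ and $\xi\sim\cG_\nu$ be independent. The point of the next lemma is that its rate decays only polynomially in $\ell$, while the clusters that it produces are exponentially large.

\begin{lemma}\label{lem:janson}
If $R>2\ell$, then for every $A\subset V$, the probability that $A$ meets no $\omega$-cluster with at least $\lambda^\ell/2$ vertices is at most $\exp\big(-(\lambda-1)|A|/(16\ell^2)\big)$.
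\end{lemma}
\begin{proof}
Let $X$ count the open directed paths of length $\ell$ that start in $A$, so $\mu=\E X\geq|A|\lambda^\ell$. Janson's inequality~\cite[Theorem~2.14]{JLR00} gives $\P(X\leq\mu/2)\leq\exp(-\mu^2/(8\bar\Delta))$. Here $\bar\Delta$ is the expected number of ordered pairs of these open paths, equal or not, that share an edge.

By the girth assumption two paths intersect in a subpath. So a given path shares exactly $j\geq1$ edges with at most $2\ell^2(d-1)^{\ell-j}$ paths, and $\bar\Delta\leq2\mu\ell^2\lambda^\ell/(\lambda-1)$. Finally, if $X>\mu/2$, then some vertex of $A$ starts at least $\lambda^\ell/2$ open paths of length $\ell$, and these have distinct endpoints.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:girth}]
Let $\rho$ be a large integer, set
\[\ell=\rho^2\,,\quad K=2^\rho\,,\quad K'=\lceil\lambda^\ell/2\rceil\,,\quad\alpha=\frac{\lambda-1}{16\rho^4}\,,\quad r=\rho^5\,,\]
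and let $R$ be large in terms of $\rho$. An $\omega$-cluster is \emph{large} if it has at least $K'$ vertices.

Choose a maximal set of centers at pairwise distances greater than $2\rho$. Assign each vertex to a nearest center, breaking ties by a fixed order. This partitions $V$ into connected \emph{pieces}. Each piece has at least $K$ vertices, has internal diameter at most $4\rho$, and meets at most $d^{2\rho+2}$ edges. A piece is \emph{good} if it meets a large cluster, and \emph{bad} otherwise. Let $w$ be the weights that Lemma~\ref{lem:count} assigns to this partition, and fix $x\neq y$.

\begin{claim}\label{clm:peierls1}
With probability at least $1-e^{-\rho}$, every $xy$-bond $S$ has fewer than $w(\partial S)/2$ boundary edges with an endpoint in a bad piece.
\end{claim}
\begin{proof}
Fix a bond of weight $m$. At most $2m$ pieces meet its boundary edges. If it violates the claim, the bad ones among them contain at least $m/(2d)$ vertices. Apply Lemma~\ref{lem:janson} to each union $A$ of these pieces with $|A|\geq m/(2d)$. The probability of a violation is at most
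\[\sum_Ae^{-\alpha|A|}\leq e^{-\alpha m/(4d)}\big(1+e^{-\alpha K/2}\big)^{2m}\leq e^{-\alpha m/(5d)}\,.\]
There are at most $\exp(C_0m\rho2^{-\rho})$ bonds of weight $m$. Now sum over $m\geq K$.
\end{proof}

\begin{claim}\label{clm:peierls2}
Fix $\omega$ satisfying the conclusion of Claim~\ref{clm:peierls1}, in which $x$ and $y$ lie in large clusters. Then $x\ncon y$ in $\omega\cup\xi$ with probability at most $e^{-\rho}$.
\end{claim}
\begin{proof}
We partition $V$ into connected \emph{cells}, each containing one large cluster. Within a good piece, send each vertex to a nearest vertex of the piece that lies in a large cluster, and put it in the cell of that cluster. Here distances are measured inside the piece, and ties are broken by a fixed order. Then add the bad pieces one at a time, each as a whole, to an adjacent cell.

Suppose that $x\ncon y$ in $\omega\cup\xi$. Take the union of the cells whose large cluster is connected to $x$, and let $P$ be the component of $x$ in the subgraph of $\cG$ that it induces. The complement of the component of $y$ in $\cG-P$ is an $xy$-bond and a union of cells. Each of its boundary edges joins two cells whose large clusters are not connected in $\omega\cup\xi$.

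Now fix an $xy$-bond $S$ that is a union of cells, and let $m=|\partial S|$. It splits no bad piece, so its boundary edges with an endpoint in a bad piece have weight $1$. By Claim~\ref{clm:peierls1}, at least $w(\partial S)/(2K)\geq m/(2K)$ of its boundary edges have both endpoints in good pieces. Each such edge lies on a path of length at most $8\rho+1$, inside these one or two pieces, that joins the large clusters of the two cells. A greedy choice gives at least $m/(4Kd^{2\rho+2})$ edge-disjoint paths of this kind. The probability that none is open in $\xi$ is at most $\exp(-me^{-C_1\rho})$, where $C_1=C_1(d,\nu)$.

Apply Lemma~\ref{lem:count} to the partition into cells, with $K'$ in place of $K$. It shows that $m\geq K'$ and that there are at most $\exp(C_0m(\log K')/K')$ choices for $S$. Since $K'\geq\lambda^{\rho^2}/2$, a union bound proves the claim for large $\rho$.
\end{proof}

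Let $S,S'$ be $r$-blocks. By Lemma~\ref{lem:janson}, each meets a large cluster except with probability $e^{-\alpha r}$. A union bound over $x\in S$ and $y\in S'$ gives $\P_p(S\ncon S')\leq2e^{-\alpha r}+2r^2e^{-\rho}$, which tends to $0$ as $\rho\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:giant}}
All statements below hold with probability $1-O(e^{-c\psi(n)})$. Let $G\sim\cG_p$. We take $\epsilon'$ small, then $k$ large, and then $R$ large.

Let $E_1$ be the set of edges of $G$ inside $W_k(G)$. Let $E_2$ be the set of edges $xy$ of $G$ with $x,y\in W_k(G-xy)$, and let $V_2$ be the set of their endpoints. Each of $|W_k(G)|,|E_1|,|V_2|,|E_2|$ changes by $O_{d,k}(1)$ when one edge is flipped. So each is within $\epsilon'n/2$ of its mean, by Azuma's inequality and $\psi(n)\leq dn$.

By the girth assumption these means can be computed on the $d$-regular tree. There, each of the $d$ branches at a vertex independently connects it to infinity with probability $p(1-q)$. As $k\to\infty$, the four means divided by $n$ therefore decrease, respectively, to
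\[\P\big(\Bin(d,p(1-q))\geq1\big)=\theta_1\,,\qquad\eta_1\,,\qquad\P\big(\Bin(d,p(1-q))\geq2\big)=\theta_2\,,\qquad\eta_2\,.\]

Choose a small $\nu$ with $p-3\nu>\frac1{d-1}$ and $\theta_1(p-3\nu)\geq\theta_1-\epsilon'$. Propositions~\ref{prop:reduction} and~\ref{prop:girth}, applied at $p-3\nu$, give an $r$ such that
\[|V(\GC)|\geq|W_r(\cG_{p-3\nu})|-\epsilon'n\geq(\theta_1-3\epsilon')n\,.\]
On the other hand, $V(\GC)\subset W_k(G)$ and $|W_k(G)|\leq(\theta_1+\epsilon')n$. Thus
\begin{equation}\label{eq:predictor}
|W_k(G)\setminus V(\GC)|\leq4\epsilon'n\qquad\mbox{and}\qquad|E_1\setminus E(\GC)|\leq4d\epsilon'n\,,
\end{equation}
which proves both estimates for $\GC$.

Since $R>k$, we have $E(\TC)\subset E_2$ and $V(\TC)\subset V_2$. Also $|V_2\setminus V(\TC)|\leq2|E_2\setminus E(\TC)|$. It thus remains to prove a matching lower bound on $|E(\TC)|$, for which we use the coloring idea of~\cite{KLS20}.

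Color each edge of $G$ blue with a small probability $\hat\epsilon$, and red otherwise. The red graph is distributed as $\cG_{\hat p}$, where $\hat p=(1-\hat\epsilon)p$; let $\hat q$ be the corresponding value of $q$. An edge of $\cG$ is not red and has both ends in red components of size at least $k$ with probability at least $(1-\hat p)(1-\hat q)^2$. The number of such edges is concentrated as above. By~\eqref{eq:predictor} for the red graph, all but $4d\epsilon'n$ of them have both ends in the red giant.

Given the red graph, the other edges of $\cG$ are blue independently with probability $\hat\epsilon p/(1-\hat p)$. Hence at least $\big(\frac12\hat\epsilon pd(1-\hat q)^2-O(\epsilon')\big)n$ blue edges have both ends in the red giant. The red giant lies in $\GC$, by~\eqref{eq:predictor}, so each of these edges closes a cycle in $\GC$.

Given $G$, the number of blue edges in $\TC$ is binomial, and so is at most $\hat\epsilon|E(\TC)|+\epsilon'n$. Therefore
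\[|E(\TC)|\geq\big(\tfrac12pd(1-\hat q)^2-O(\epsilon'/\hat\epsilon)\big)n\,.\]
Choosing first $\hat\epsilon$ and then $\epsilon'$ small enough completes the proof. \qed

\section{Graphs without a giant}\label{sec:optimal}

In this section we prove Theorem~\ref{thm:optimal}. We build a series--parallel multigraph and then replace its vertices by expanders. Since $\psi$ is not summable, $\psi(x)/x\to0$. Fix a large integer $R$, put $p=1-1/R$, and let $\Lambda$ be an even integer that is large in terms of $d$ and $R$.

\subsection{The series--parallel multigraph}
Let $\tilde\psi(x)=\psi(R\Lambda x)$, and choose an even $\Phi_0$ with $\Phi_0\geq\tilde\psi(4\Phi_0)$. Let $D_0$ consist of two terminals joined by $\Phi_0$ parallel edges. Suppose that $D_j$ has $e_j=2^j\Phi_0$ edges and that its minimum cut between the terminals has size $\Phi_j$. Form $D_{j+1}$ from two copies of $D_j$, as follows.
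\begin{itemize}
\item If $\Phi_j\geq\tilde\psi(8e_j)$, join them in series, so $\Phi_{j+1}=\Phi_j$.
\item Otherwise join them in parallel, so $\Phi_{j+1}=2\Phi_j$.
\end{itemize}
By induction, $\tilde\psi(4e_j)\leq\Phi_j\leq\max\{\Phi_0,2\tilde\psi(4e_j)\}$. Hence $\sum_j1/\Phi_j=\infty$, and the parallel steps contribute at most $2/\Phi_0$ to this sum.

\begin{claim}
Let $u_j$ be the probability that the terminals are disconnected in $(D_j)_p$. Then $\sup_ju_j=1$.
\end{claim}
\begin{proof}
Suppose that $u_j\leq1-\epsilon$ for all $j$. A parallel step gives $u_{j+1}=u_j^2$, and leaves the positive quantity $\Phi_j^{-1}\log(1/u_j)$ unchanged. A series step gives $u_{j+1}=u_j(2-u_j)$, and decreases that quantity by at least $\Phi_j^{-1}\log(1+\epsilon)$. These decrements have an infinite sum, a contradiction.
\end{proof}

Choose $J$ with $u_J\geq1-R^{-2}$, and let $D$ consist of $R$ copies of $D_J$ in series. Write $\vol(U)$ for the sum of the degrees in a vertex set $U$. With probability at least $1-1/R$, none of the $R$ copies has its terminals connected in $D_p$. Every component then has volume at most $4e_J=(2/R)\vol(D)$.

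\begin{claim}\label{clm:D-iso}
Every nontrivial $U\subset V(D)$ satisfies $|\partial U|\geq\psi(\Lambda\min\{\vol(U),\vol(U^c)\})$.
\end{claim}
\begin{proof}
Let $T_j$ be the set of terminals of all copies of $D_j$, so $V(D)=T_0\supset\dots\supset T_J$. If $U$ splits $T_j$, it separates the terminals of some copy of $D_j$, and so $|\partial U|\geq\Phi_j\geq\psi(4R\Lambda e_j)$. This settles the case where $U$ splits $T_J$.

Otherwise we may assume that $U\cap T_J=\emptyset$, and we show that $|\partial U|\geq\psi(\Lambda\vol(U))$. A profile is subadditive, so we may also assume that $U$ is connected. Let $j<J$ be maximal with $U\cap T_j\neq\emptyset$. Then $U$ splits $T_j$ and lies in the interior of one copy of $D_{j+1}$, whence $\vol(U)\leq4e_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:optimal}}
There is $b_0=b_0(d)>0$ such that a random $d$-regular graph has edge expansion at least $b_0$ with high probability~\cite{Bollobas88}. It also has girth at least $R$ with probability bounded away from zero~\cite[Chapter~9]{JLR00}. So for each $v\in V(D)$ we can choose a $d$-regular graph on $\Lambda\deg(v)$ vertices with both properties. Delete from it $\deg(v)/2$ edges at pairwise distances greater than $R$. Call the result $H_v$, and call the $\deg(v)$ endpoints of the deleted edges its \emph{ports}.

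The graph $H_v$ has edge expansion at least $b_0/4$. Indeed, for each deleted edge leaving a set $S$, consider the ball in $H_v$ of radius $\lfloor R/2\rfloor-1$ around its endpoint in $S$. These balls are disjoint and have at least $2^{R/2-2}$ vertices each. Every one of them either lies in $S$ or contains a surviving edge of $\partial S$. So if $S$ has at most half the vertices, at least $\frac12(b_0-2^{2-R/2})|S|$ edges of $\partial S$ survive.

Form $\cG$ by adding, for each edge $uv$ of $D$, an edge between a port of $H_u$ and a port of $H_v$, using each port once. Then $\cG$ is $d$-regular with girth at least $R$. Contracting each $H_v$ turns $\cG_p$ into $D_p$. Hence $|V(\GC)|\leq2n/R$ with probability at least $1-1/R$, and the same holds for all smaller $p$.

It remains to check isoperimetry with a constant independent of $R$. Let $|S|\leq n/2$. Let $S^*$ be the union of those $H_v$ in which $S$ has a majority, and put $z=|S\triangle S^*|$. Then
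\[|\partial S|\geq b_0z/4\qquad\mbox{and}\qquad|\partial S|\geq|\partial S^*|-z\,.\]
If $z\geq|S|/2$, the first bound gives $|\partial S|\geq b_0\psi(|S|)/(8\psi(1))$. Otherwise both $S^*$ and its complement have more than $|S|/2$ vertices. Claim~\ref{clm:D-iso} then gives $(1+4/b_0)|\partial S|\geq|\partial S^*|\geq\psi(|S|)/2$. Letting $R\to\infty$ yields the required sequence. \qed

\section{Arbitrary local geometry}\label{sec:local}

In this section we prove Theorem~\ref{thm:local}. We write $\cC_A$ for the set of vertices connected to $A$, and $A|B|S$ for the event that no open path joins two different sets among $A,B,S$.

\subsection{A three-point inequality}
The next lemma is a counterpart, for disconnection, of Gladkov's inequality $\P(a\con b\con c)^2\leq8\,\P(a\con b)\,\P(b\con c)\,\P(a\con c)$ from~\cite{Gladkov24}. Its proof uses the following theorem of van den Berg, H\"aggstr\"om and Kahn~\cite{BHK06}: conditionally on $a\ncon X$, any two increasing functions of the open cluster of the vertex $a$ are positively correlated. The consequence~\eqref{eq:bhk} of that theorem was also used by Kozma and Nitzan~\cite{KN24}.

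\begin{lemma}\label{lem:three}
Consider independent bond percolation on a finite multigraph, with edge probabilities in $(0,1)$. For disjoint nonempty vertex sets $A,B,S$,
\[\P(A|B|S)^2\leq\P(A\ncon B\cup S)\;\P(B\ncon A\cup S)\;\P(S\ncon A\cup B)^{1/2}\,.\]
Consequently, if $\P(S\ncon A\cup B)\leq\epsilon^4$, then
\begin{equation}\label{eq:three}
\P(A|B|S)\leq\epsilon\,\P(A\ncon B)\,,\qquad\P(A\cup S\ncon B)+\P(A\ncon B\cup S)\leq(1+\epsilon)\,\P(A\ncon B)\,.
\end{equation}
\end{lemma}
\begin{proof}
The events $\{A\cup S\ncon B\}$ and $\{A\ncon B\cup S\}$ are contained in $\{A\ncon B\}$, and their intersection is $A|B|S$. So~\eqref{eq:three} follows from the first assertion.

Contract the three sets to vertices $a,b,s$, and let $Q$ be the ratio of the left side to the right side. We prove $Q\leq1$ by induction on the number of edges. If $s$ has no neighbor outside $\{a,b\}$, a direct calculation gives $Q=\P(s\ncon\{a,b\})^{1/2}\leq1$.

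Otherwise take an edge $sv$ with $v\notin\{a,b,s\}$, and regard $Q$ as a function of its probability $t\in[0,1]$. The values $t=0,1$ correspond to deletion and contraction, so $Q(0),Q(1)\leq1$. In the graph with $sv$ deleted, put
\begin{align*}
u&=\P\big(v\con\{a,b\}\;\big|\;a|b|s\big)\,,&x&=\P\big(v\con a\;\big|\;a\ncon\{b,s\}\big)\,,\\
z&=\P\big(v\con\{a,b\}\;\big|\;s\ncon\{a,b\}\big)\,,&y&=\P\big(v\con b\;\big|\;b\ncon\{a,s\}\big)\,.
\end{align*}
These numbers lie in $[0,1)$. On $\{a\ncon\{b,s\}\}$, the conditional probability of $b\ncon s$ given the cluster of $a$ is increasing in that cluster. The quoted theorem therefore gives $\P(v\con a\mid a|b|s)\geq x$. The same holds for $b$, and so
\begin{equation}\label{eq:bhk}
u\geq x+y\,.
\end{equation}
Now
\[\frac{Q(t)}{Q(0)}=\frac{(1-tu)^2}{(1-tx)(1-ty)(1-tz)^{1/2}}\,,\]
so $(\log Q)'(t)=\sum_{j\geq1}c_jt^{j-1}$, where $c_j=x^j+y^j+\frac12z^j-2u^j$.

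We claim that no negative coefficient follows a positive one. This is clear if $u=0$, so let $u>0$. If $c_1\leq0$, the claim holds because $c_j/u^j$ is convex in $j$. If $c_1>0$, then $z>2u$ by~\eqref{eq:bhk}, and every $c_j$ is positive.

If no coefficient is positive, then $Q$ is nonincreasing. If $c_i$ is the first positive one, then $t^{1-i}(\log Q)'(t)$ is nondecreasing. In either case $Q(t)\leq\max\{Q(0),Q(1)\}\leq1$.
\end{proof}

\subsection{Pivotal edges along a path}
Fix a nonempty $B\subset V$, let $T=B\cup\{\gh\}$, and write $\P=\P_{p,h}$. For $A\subset V\setminus B$ put
\[\tau(A)=-\log\P(A\ncon T)=-\log\E_p\big[e^{-h|\cC_A|};\,\cC_A\cap B=\emptyset\big]\,.\]
As a function of $h\geq0$ this is concave and nonnegative. Hence halving $h$ at most halves $\tau(A)$, and
\begin{equation}\label{eq:concave}
h\,\E\big[|\cC_A|\;\big|\;A\ncon T\big]=h\,\partial_h\tau(A)\leq\tau(A)\,.
\end{equation}
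Call an edge \emph{pivotal} if $A\ncon T$ and the edge joins $\cC_A$ to $\cC_T$.

\begin{lemma}\label{lem:pivotal}
For all $p_0\in(0,1)$ and $s_0\geq1$ there are $\kappa,k_*>0$ such that the following holds. Let $p\in[p_0,1)$ and $h=2^{-k}$ with $k\geq k_*$, and suppose that
\begin{equation}\label{eq:hyp}
\P(S\ncon T)\leq|S|^{-16}\qquad\mbox{for all $S\subset V$ with }s_0\leq|S|\leq k\,.
\end{equation}
If $\tau(A)\leq1/h$, then every path $\Gamma$ in $\cG$ from $A$ to $B$ satisfies
\[\sum_{e\in\Gamma}\P(e\mbox{ is pivotal})\geq\kappa\,\P(A\ncon T)\,.\]
\end{lemma}
\begin{proof}
We may assume that the interior of $\Gamma$ avoids $A\cup B$. Let $\ell_0$ be large in terms of $p_0$ and $s_0$, and let $L=h^{-3}$. Given a configuration $\omega\in\{A\ncon T\}$, we run a randomized search, which does not alter $\omega$. A state of the search is a triple $(A',T',J)$. Here $A'\supset A$ and $T'\supset T$ satisfy $A'\ncon T'$ in $\omega$, and $J$ is a subpath of $\Gamma$ from $A'$ to $T'$ whose interior avoids both.

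\smallskip\noindent\emph{The first state.} If $\Gamma$ has at most $2L$ edges, start from $(A,T,\Gamma)$. Otherwise pick $v$ uniformly among the $L$ vertices in positions $L+1,\ldots,2L$ along $\Gamma$. The search fails if $v\in\cC_A$, or if more than $2L(1-e^{-h})$ of these vertices have an open ghost edge. If it does not fail, \emph{mark} the ghost edge of $v$, and start from $A'=A$, $T'=T\cup\{v\}$ and the part of $\Gamma$ up to $v$.

Given $A\ncon T$, the first kind of failure has probability at most $\tau(A)/(hL)\leq h$, by~\eqref{eq:concave}. The second has probability at most $2h^2$, by the inequalities of Harris and Chebyshev. Their sum is at most $\frac14$ for large $k$.

\smallskip\noindent\emph{A step.} Let $J$ have $\ell$ edges. If $\ell<\ell_0$, stop with \emph{window} $J$. Otherwise put $s=\lceil\sqrt{\log\ell}\,\rceil$, so that $s_0\leq s\leq k$. Fix $n_J=\lfloor\ell/(4s)\rfloor$ disjoint subpaths of the middle third of $J$, with $s$ vertices each, and call them \emph{candidates}. The number $X_J$ of entirely open candidates is binomial, with mean $\mu_J=n_Jp^{s-1}\geq\ell^{1/2}$. The search fails if $X_J>(1+\ell^{-1/6})\mu_J$. Otherwise pick a uniform candidate $S$.
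\begin{itemize}
\item If $S$ meets neither $\cC_{A'}$ nor $\cC_{T'}$, the search fails.
\item If $S$ meets both, stop with window $S$.
\item If $S$ meets only $\cC_{A'}$, mark its edges, add $S$ to $A'$, and replace $J$ by its part after $S$.
\item If $S$ meets only $\cC_{T'}$, mark its edges, add $S$ to $T'$, and replace $J$ by its part before $S$.
\end{itemize}
In the last two cases the length drops to at most $2\ell/3$.

\smallskip\noindent\emph{The search usually succeeds.} For a fixed state, let $f$ be the probability that the search started there fails, when $\omega$ is conditioned only on $A'\ncon T'$. By Harris and Chebyshev, $X_J$ is too large with conditional probability at most $\ell^{-1/6}$. By~\eqref{eq:hyp}, we may apply~\eqref{eq:three} to $A',T',S$ with $\epsilon=(\log\ell)^{-2}$. The two continuing cases are contained in $\{A'\cup S\ncon T'\}$ and $\{A'\ncon T'\cup S\}$, respectively. Hence
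\[f\leq\ell^{-1/6}+(\log\ell)^{-2}+\big(1+(\log\ell)^{-2}\big)\max f'\,,\]
where $f'$ ranges over the values of $f$ at the possible next states. The lengths decrease geometrically, so the terms $(\log\ell)^{-2}$ along any run sum to $O(1/\log\ell_0)$. Thus $f\leq\frac14$ for every state. Altogether, the probability that $A\ncon T$ and the search stops with a window is at least $\frac12\P(A\ncon T)$.

\smallskip\noindent\emph{From a window to a pivotal edge.} After a successful search, open all marked edges. Each marked edge lies within $A'$ or within $T'$, and each set added to $A'$ or $T'$ is now connected to $A$ or $T$, respectively. So the clusters of $A$ and $T$ become exactly the disjoint sets $\cC_{A'}(\omega)$ and $\cC_{T'}(\omega)$.

The window meets both. It therefore contains a subpath from the first to the second whose interior avoids both. Open all edges of this subpath except its last edge $e$, and call the resulting configuration $\omega^*$. Then $e\in\Gamma$ is pivotal in $\omega^*$. The lemma follows, with $\kappa=1/(2C)$, once we show that each pair $(\omega^*,e)$ is produced with probability at most $C\,\P(\omega^*)$, where $C=C(p_0,\ell_0)$.

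Fix $(\omega^*,e)$. The edge $e$ lies in $J$ throughout, so the random choices determine all the states of a run producing this pair. Moreover, $\omega\leq\omega^*$, and the two agree outside the marked edges and the window. So a given run occurs and produces $(\omega^*,e)$ with probability at most $\P(\omega^*)$ times the product of the following factors:
\begin{itemize}
\item $1/(L(1-e^{-h}))$ for the choice of $v$, if there is one;
\item $1/\mu_J$ for each choice of a candidate;
\item $p_0^{-\ell_0}$ if the run stops with window $J$.
\end{itemize}
We sum these products over all runs that can produce $(\omega^*,e)$. The ghost edge of $v$ is open in $\omega^*$. So there are at most $2L(1-e^{-h})+1$ choices of $v$, contributing a factor of at most $3$.

At a state with $\ell\geq\ell_0$, only the candidate containing $e$ can end the run, and it contributes at most $\ell^{-1/2}$. A candidate that continues the run is open in $\omega^*$. At most $\ell_0+O(\log^2\ell)$ edges of $J$ are opened in passing from $\omega$ to $\omega^*$, and the test on $X_J(\omega)$ was passed. Hence
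\[X_J(\omega^*)/\mu_J\leq1+C'\ell^{-1/6}\,,\qquad C'=C'(p_0,\ell_0)\,.\]
The total contribution $\Sigma$ of the runs from this state thus satisfies $\Sigma\leq\ell^{-1/2}+(1+C'\ell^{-1/6})\max\Sigma'$, where $\Sigma'$ refers to the next state. Since the lengths decrease geometrically, $\Sigma$ is bounded in terms of $p_0$ and $\ell_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}
Let $\nu=\min\{p,(p'-p)/10\}$, take $\gamma$ and $\sigma$ as in \S\ref{sec:merge}, and set $\delta_0=\frac12\sigma^{2/\gamma}$. We choose $s_0$, then $k_0$, and finally $K$. The hypothesis implies $n\geq K$, so $n$ is as large as we wish.

Fix $B\subset V$ with $|B|\geq n^{1/3}$, and let $T=B\cup\{\gh\}$. We first show that bounded sets are likely to be connected to $B$, by gradually removing the ghost. At \emph{level} $\beta$, edges of $\cG$ are open with probability $1-e^{-\beta}$. Write $\P^{\beta,k}$ and $\tau^{\beta,k}$ for level $\beta$ and $h=2^{-k}$. Let $\beta_*$ be the level corresponding to $p+2\nu$, and put
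\[\beta_k=\beta_*+\sum_{k_0\leq j<k}\frac1{j(\log j)^{5/4}}\,.\]
For large $k_0$, the limit $\beta_\infty$ corresponds to a probability at most $p+3\nu$.

For $k\leq2k_0$ and large $K$, every $r$-block has $\P_{p,2^{-k}}(S\ncon T)\leq\delta_0+e^{-2^{-k}K}\leq\sigma^{2/\gamma}$. Apply Proposition~\ref{prop:separation}, and recall that $\psi(s)/\log s\to\infty$ by~\eqref{eq:loglog}. This gives $s_0=s_0(d,b,r,\nu)\geq2$ such that
\begin{equation}\label{eq:base}
\P^{\beta_*,k}(S\ncon T)\leq\tfrac16|S|^{-17}\qquad\mbox{whenever }k\leq2k_0\mbox{ and }s_0\leq|S|\leq2^{k_0}\,.
\end{equation}

\begin{claim}\label{clm:induction}
For every $k\leq2\log_2n$, the measure $\P^{\beta_k,k}$ satisfies~\eqref{eq:hyp}.
\end{claim}
\begin{proof}
For $k\leq2k_0$ this follows from~\eqref{eq:base}. Let $2k_0\leq k\leq2\log_2n-1$, and assume the claim up to $k$. Below, $c$ denotes positive constants that do not depend on $k_0$, $K$ or $B$.

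Let $k_0\leq j\leq k$, and let $A\subset V\setminus B$ have at least $2^{j/10}$ vertices. Since $|B|\geq2^{j/6}$, Menger's theorem and~\eqref{eq:loglog} give at least $cj(\log j)^4$ edge-disjoint paths from $A$ to $B$. By Russo's formula, $\partial_\beta\tau^{\beta,j}(A)$ is the expected number of pivotal edges of $\cG$ given $A\ncon T$. For $\beta\geq\beta_j$, Lemma~\ref{lem:pivotal} shows that this is at least $\kappa$ per path, unless $\tau^{\beta,j}(A)$ already exceeds $2^j$. Integrating,
\begin{equation}\label{eq:tension}
\tau^{\beta,j}(A)\geq c\,(\beta-\beta_j)\,j(\log j)^4\qquad(\beta_j\leq\beta\leq\beta_\infty)\,.
\end{equation}

We will apply this to a cluster that has already been exposed. Write $\cC_S(\beta')$ for the set of vertices connected to $S$ in $\cG$ at level $\beta'$. Let $N$ count the edges of $\partial A$ whose outer endpoint is connected to $T$ outside $A$, at level $\beta>\beta'$. Then $\P^{\beta,j}(A\ncon T)=\E e^{-h|A|-\beta N}$. Conditioning on $\cC_S(\beta')=A$ replaces $\beta N$ by $(\beta-\beta')N$, and leaves the law of $N$ unchanged. So by Jensen's inequality, for every $j$,
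\begin{equation}\label{eq:weak}
\P^{\beta,j}\big(S\ncon T\;\big|\;\cC_S(\beta')=A\big)\leq\exp\big(-(1-\beta'/\beta)\,\tau^{\beta,j}(A)\big)\,.
\end{equation}

Fix $S$ with $s=|S|\geq s_0$. Let $v_j$ be the probability that $\cC_S(\beta_{2j})$ misses $B$ and has fewer than $2^{j/2}$ vertices. We first show that
\begin{equation}\label{eq:volume}
v_j\leq s^{-17}\qquad(j\leq k)\,.
\end{equation}
If $2^{j/2}\leq s$, then $v_j=0$. On the event defining $v_j$, all ghost edges of the cluster are closed with probability at least $\frac13$ when $h=2^{-j}$. So for $j<2k_0$, the bound~\eqref{eq:base} gives $v_j\leq\frac12s^{-17}$.

For $j\geq2k_0$, put $i=\lfloor j/2\rfloor$ and condition on $\cC_S(\beta_{2i})$. Except with probability $v_i$, it meets $B$ or has at least $2^{i/2}\geq2^{j/10}$ vertices. We also have $\beta_{2j}-\beta_{2i}\geq\beta_{2j}-\beta_j\geq c(\log j)^{-5/4}$. Hence, by~\eqref{eq:tension} and~\eqref{eq:weak},
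\[v_j\leq v_i+3\exp\big(-cj(\log j)^{3/2}\big)\leq v_i+2^{-10j}\,.\]
Iterate until the index is below $2k_0$ or at most $2\log_2s$. The errors sum to at most $2s^{-20}\leq\frac12s^{-17}$, which proves~\eqref{eq:volume}.

Now let $s\leq k+1$ and $j=\lfloor k/4\rfloor$. Except with probability $s^{-17}$, the set $A=\cC_S(\beta_{2j})$ meets $B$ or has at least $2^{k/10}$ vertices. If it is that large and misses $B$, then concavity in $h$ and~\eqref{eq:tension} give
\[\tau^{\beta_{k+1},k+1}(A)\geq\tfrac12\tau^{\beta_{k+1},k}(A)\geq c(\log k)^{11/4}\,.\]
Since $\beta_{k+1}-\beta_{2j}\geq c(\log k)^{-5/4}$, it follows from~\eqref{eq:weak} that
\[\P^{\beta_{k+1},k+1}(S\ncon T)\leq s^{-17}+\exp\big(-c(\log k)^{3/2}\big)\leq2s^{-17}\leq s^{-16}\,,\]
provided that $k_0$ is large.
\end{proof}

Fix $s\geq s_0$, and take $K$ large also in terms of $s$. At $k=\lfloor2\log_2n\rfloor$, the probability that any ghost edge is open is at most $2/n$. So Claim~\ref{clm:induction} gives
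\begin{equation}\label{eq:toB}
\P_{p+3\nu}(S\ncon B)\leq2s^{-16}\qquad\mbox{whenever }|S|=s\mbox{ and }|B|\geq n^{1/3}\,.
\end{equation}
Average this over a uniform set $B$ of size $\lceil n^{1/3}\rceil$. Such a set meets a given set of fewer than $n^{1/3}$ vertices with probability at most $2n^{-1/3}$. Therefore $\P_{p+3\nu}(|\cC_S|<n^{1/3})\leq3s^{-16}$.

Let $S,S'$ be $s$-blocks. Expose $\cC_S$ in $\cG_{p+3\nu}$, and sprinkle its boundary edges with probability $\nu$. If $|\cC_S|\geq n^{1/3}$, apply~\eqref{eq:toB} to $S'$ and $B=\cC_S$, together with the second inequality in~\eqref{eq:g}. With $\gamma'$ defined by $1-\nu=(1-p-3\nu)^{\gamma'}$, this yields
\[\P_{p+4\nu}(S\ncon S')\leq3s^{-16}+(2s^{-16})^{\gamma'}\,.\]
Thus, for large $s$, the graph $\cG$ is $(s,\delta)$-connected at $p+4\nu$, with $\delta$ as required in Proposition~\ref{prop:reduction}. That proposition completes the proof, since $W_K(\cG_p)\subset W_s(\cG_{p+4\nu})$ and $p+7\nu\leq p'$. \qed

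\begin{proof}[Proof of Corollary~\ref{cor:model}]
The function $\theta_{\mathbb G}$ is continuous on $(p_c,1]$, by Schonmann~\cite{Schonmann99}. Choose $p_1\in(p_c,p)$ with $\theta_{\mathbb G}(p_1)>\theta_{\mathbb G}(p)-\epsilon/3$, and take $\delta_0$ from Theorem~\ref{thm:local} for the pair $p_1<p$. Choose $j$ with $(1-\theta_{\mathbb G}(p_1))^j\leq\delta_0/2$. Then choose $k$ with $\P_{p_1}(k\leq|\cC_o|<\infty)\leq\delta_0/(2j)$, for a vertex $o$ of $\mathbb G$.

For large $r$, every $r$-block of $\cG$ contains $j$ vertices at pairwise distances greater than $2k$. These lie in $W_k(\cG_{p_1})$ independently. Hence the block meets $W_K(\cG_{p_1})$ with probability at least $1-\delta_0$, for any $K$, once $R\geq\max\{k,K\}$. Theorem~\ref{thm:local} and the concentration of $|W_K(\cG_{p_1})|$ give the lower bound on $|V(\GC)|$. The upper bound follows from the concentration of $|W_{k'}(\cG_p)|$ for a large constant $k'\leq R$.
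\end{proof}

\end{document}
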